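\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper,text={15.5cm,25.2cm},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\K{{\mathcal K}}
\def\Hi{{\mathcal H}}
\def\G{{\Gamma}}
\def\cast{$C^{*}$}
\def\Cl{C^{*}_{\lambda}}
\def\Cu{C^{*}_{u}}
\def\eps{\varepsilon}
\DeclareMathOperator\id{id}
\DeclareMathOperator\diag{diag}

\begin{document}

\title[The invariant uniform Roe algebra beyond the AP]{The invariant uniform Roe algebra beyond the approximation property}
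\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a countable discrete group acting on a finite-dimensional CAT(0) cube complex. We prove that $\G$ has Roe's invariant translation approximation property (ITAP) if and only if all vertex stabilisers have it. In particular, the ITAP is preserved by arbitrary amalgamated free products and HNN extensions. A version of the theorem with coefficients yields a finitely generated exact group $\G$ which fails the approximation property of Haagerup and Kraus and yet satisfies
\[
\Cl(\G)\otimes S=(\Cu(\G)\otimes S)^{\G}
\]
for every \cast-algebra $S$. Thus the ITAP is strictly weaker than the approximation property, even among exact groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a countable discrete group, with left and right regular representations $\lambda$ and $\rho$ on $l^{2}\G$. We write $\Cl(\G)$ for the reduced group \cast-algebra and $L(\G)=\rho(\G)'$ for the group von Neumann algebra. The \emph{uniform Roe algebra} $\Cu(\G)$ is the closed linear span of the operators $f\lambda(g)$ with $f\in l^{\infty}\G$ and $g\in\G$. Conjugation by $\rho$ defines an action of $\G$ on $\Cu(\G)$, and
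\[
\Cl(\G)\subseteq\Cu(\G)^{\G}=\Cu(\G)\cap L(\G).
\]

\begin{defn}[{Roe \cite[11.5.3]{Roe}}]
The group $\G$ has the \emph{invariant translation approximation property} (ITAP) if $\Cl(\G)=\Cu(\G)^{\G}$.
\end{defn}

Let $A(\G)$ be the Fourier algebra and $B_{2}(\G)$ the algebra of its completely bounded multipliers. The latter is the dual of the completion $Q(\G)$ of $l^{1}\G$ in the norm
\[
\|f\|_{Q}=\sup\Big\{\Big|\sum_{g}f(g)u(g)\Big| : \|u\|_{B_{2}}\le1\Big\}.
\]

\begin{defn}[Haagerup--Kraus \cite{HK}]
The group $\G$ has the \emph{approximation property} (AP) if $1$ belongs to the $\sigma(B_{2}(\G),Q(\G))$-closure of $A(\G)$.
\end{defn}

Zacharias showed that the AP implies the ITAP. With operator spaces as coefficients the two properties become equivalent. All tensor products below are minimal, and $H$ is a separable infinite-dimensional Hilbert space.

\begin{thm}[Zacharias \cite{Zac}, Katsura--Uuye \cite{KU}]\label{thm known}
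For a countable discrete exact group $\G$, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $\G$ has the AP.
\item $\Cl(\G)\otimes S=(\Cu(\G)\otimes S)^{\G}$ for every operator space $S\subseteq\K(H)$.
\item $\Cu(\G)^{\G}\otimes S=(\Cu(\G)\otimes S)^{\G}$ for every operator space $S\subseteq\K(H)$.
\end{enumerate}
\end{thm}

The published proofs of the ITAP approximate an invariant operator by applying multipliers to it. This is also how the known permanence results work, such as stability under extensions whose quotient has the AP; see \cite{UZ} and \cite{Chung}. We know of no earlier example of a group which has the ITAP and fails the AP. The same boundary appears in the study of intermediate subalgebras of crossed products \cite{Suz,KeU,HL}, where the AP is used to recover an element from its Fourier coefficients. This leaves the following questions.

\begin{ques}\label{ques}
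Can a group without the AP have the ITAP? Does Theorem~\ref{thm known} remain true if $S$ ranges over \cast-algebras instead of operator spaces?
\end{ques}

We answer both by means of a general permanence theorem. Groups act on cube complexes by cubical automorphisms.

\begin{thm}\label{thm main}
Let $\G$ be a countable discrete group acting on a finite-dimensional CAT(0) cube complex. Then $\G$ has the ITAP if and only if every vertex stabiliser has the ITAP.
\end{thm}

The action need not be proper or cocompact, the complex need not be locally finite, and no exactness is assumed. Applying the theorem to Bass--Serre trees gives the following.

\begin{cor}
If $\G_{1}$ and $\G_{2}$ have the ITAP, then so does every amalgamated free product $\G_{1}*_{\Lambda}\G_{2}$, and so does every HNN extension of $\G_{1}$. \qed
\end{cor}

The proof allows coefficients in any \cast-algebra, and this settles Question~\ref{ques}.

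\begin{thm}\label{thm example}
There is a finitely generated exact group $\G$ without the AP such that
\[
\Cl(\G)\otimes S=(\Cu(\G)\otimes S)^{\G}
\]
for every \cast-algebra $S$. In particular, $\G$ has the ITAP.
\end{thm}

For this group no net of finitely supported multipliers converges to the identity in the stable point-norm topology, so a different mechanism is needed. It is a commutation theorem for induced representations (Theorem~\ref{thm comm}), valid for all groups. Its proof regularises the matrix entries of an intertwiner by functional calculus, in the spirit of the classical proof that $\lambda(\G)''=\rho(\G)'$.

The geometric input is Mizuta's estimate \cite{Miz} for radial multipliers, which extends that of Bo\.zejko and Picardello \cite{BP} for trees. For proper actions, Theorem~\ref{thm main} already follows from the weak amenability theorem of Mizuta and of Guentner and Higson \cite{GH}. The analogous permanence theorem for exactness is due to Guentner and Niblo \cite{GN}.

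In Section~\ref{sec other} we prove further permanence results, and show that the reconstruction of crossed product elements from their Fourier coefficients holds for a class of groups strictly larger than the class of groups with the AP. We do not decide whether $SL_{3}(\Z)$ has the ITAP, a problem recently related to the noncommutative topological factor theorem by Houdayer and Le Bars \cite{HL}. That group has property (T), so Theorem~\ref{thm main} gives no information about it.

\section{Proof of the Main Theorem (\ref{thm main})}

\subsection{Fell Bundles}

Let $B$ be a unital \cast-algebra and put $D=B\otimes\Cl(\G)$. Let $\tau$ be the canonical trace on $\Cl(\G)$. An element $x\in D$ is determined by its \emph{Fourier coefficients}
\[
x(g)=(\id\otimes\tau)\big(x\,(1\otimes\lambda(g)^{*})\big)\in B,\qquad g\in\G,
\]
and its \emph{support} is $\{g: x(g)\ne0\}$. Each $u\in B_{2}(\G)$ defines a map $m_{u}\colon D\to D$ with $(m_{u}x)(g)=u(g)x(g)$ and $\|m_{u}\|\le\|u\|_{B_{2}}$. If $E$ is a coset of a subgroup of $\G$, then $\|1_{E}\|_{B_{2}}=1$, and we write $x|_{E}=m_{1_{E}}x$. We also put $x|_{\emptyset}=0$. Note that the intersection of two cosets is either a coset or empty.

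\begin{defn}
A \emph{Fell bundle in $B$} over $\G$ is a family $\A=(A_{g})_{g\in\G}$ of closed subspaces of $B$ such that $1\in A_{e}$, $A_{g}A_{h}\subseteq A_{gh}$ and $A_{g}^{*}=A_{g^{-1}}$. We denote by $\Cl(\A)$ the closed linear span of the spaces $A_{g}\otimes\lambda(g)$ in $D$.
\end{defn}

Thus $\Cl(\A)$ is a unital \cast-subalgebra of $D$ which is invariant under every $m_{u}$.

The example relevant to the ITAP is the bundle $\mathcal L=(\C\lambda(g))_{g\in\G}$ in $\Cu(\G)$. Let $W$ be the unitary $\delta_{s}\otimes\delta_{t}\mapsto\delta_{s}\otimes\delta_{st}$. Then $\Delta(x)=W(x\otimes1)W^{*}$ defines an injective $*$-homomorphism
\[
\Delta\colon\Cu(\G)\to\Cu(\G)\otimes\Cl(\G),\qquad \Delta(f\lambda(g))=f\lambda(g)\otimes\lambda(g),
\]
and $\Delta(\Cl(\G))=\Cl(\mathcal L)$. The coefficient $\Delta(x)(g)$ is the $g$-th diagonal of the matrix of $x$. For $x\in\Cu(\G)^{\G}$ it equals $\langle x\delta_{e},\delta_{g}\rangle\lambda(g)$.

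\begin{lem}\label{lem itap}
Let $\Lambda$ be a subgroup of $\G$.
\begin{enumerate}[(i)]
\item If $\G$ has the ITAP, then so does $\Lambda$.
\item If $\Lambda$ has the ITAP, then $\Delta(x)|_{g\Lambda}\in\Cl(\mathcal L)$ for all $x\in\Cu(\G)^{\G}$ and $g\in\G$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) This is well known. Given $y\in\Cu(\Lambda)^{\Lambda}$, let it act on each summand of $l^{2}\G=\bigoplus_{\Lambda s}l^{2}(\Lambda s)$ by right translation from $l^{2}\Lambda$. The resulting operator lies in $\Cu(\G)^{\G}=\Cl(\G)$. Compressing it to $l^{2}\Lambda$ gives $y\in\Cl(\Lambda)$.

(ii) Replacing $x$ by $\lambda(g)^{*}x$, we may assume that $g=e$. The compression $y$ of $x$ to $l^{2}\Lambda$ lies in $\Cu(\Lambda)^{\Lambda}=\Cl(\Lambda)$. Regard $y$ as an element of $\Cl(\G)$. Then $\Delta(y)$ and $\Delta(x)|_{\Lambda}$ have the same Fourier coefficients, so they are equal.
\end{proof}

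\subsection{A Commutation Theorem}

Let $V$ be a $\G$-set and let $\sigma$ be the permutation representation on $l^{2}V$. For $x\in D$ and $p,q\in V$, put
\[
x[p,q]=x|_{\{g\,:\,gq=p\}}.
\]
The set in this formula is either empty or a coset of the stabiliser $\G_{q}$.

Let $\pi$ be a unital representation of $D$ on a Hilbert space $\Hi$. By Fell's absorption principle, there is a representation $\pi_{V}$ of $D$ on $\Hi\otimes l^{2}V$ with
\[
\pi_{V}(b\otimes\lambda(g))=\pi(b\otimes\lambda(g))\otimes\sigma(g).
\]
We view operators on $\Hi\otimes l^{2}V$ as $(V\times V)$-matrices over $\B(\Hi)$. By linearity and continuity,
\begin{equation}\label{eq entries}
\pi_{V}(x)_{p,q}=\pi(x[p,q]),\qquad x\in D.
\end{equation}

The following result is the heart of the paper.

\begin{thm}\label{thm comm}
Let $\A$ be a Fell bundle in $B$ and let $x\in D$. Suppose that $x[p,q]\in\Cl(\A)$ for all $p,q\in V$. Then
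\[
\pi_{V}(x)\in\pi_{V}(\Cl(\A))''
\]
for every unital representation $\pi$ of $D$.
\end{thm}

\begin{proof}
Let $T$ commute with $\pi_{V}(\Cl(\A))$. Fix $v,w\in V$ and $\xi,\eta\in\Hi$, and put $\xi_{v}=\xi\otimes\delta_{v}$ and $\eta_{w}=\eta\otimes\delta_{w}$. It suffices to show that
\begin{equation}\label{eq goal}
\langle\pi_{V}(x)\xi_{v},T^{*}\eta_{w}\rangle=\langle T\xi_{v},\pi_{V}(x)^{*}\eta_{w}\rangle .
\end{equation}
For $p,q\in V$, set
\[
t_{p}=T_{w,p},\qquad t^{q}=T_{q,v},\qquad x_{pq}=x|_{\{g\,:\,gv=p,\ gq=w\}} .
\]
Since $x_{pq}$ is a restriction of $x[p,v]$, it belongs to $\Cl(\A)$. The vectors
\[
\alpha=T\xi_{v}=(t^{q}\xi)_{q\in V},\qquad \beta=T^{*}\eta_{w}=(t_{p}^{*}\eta)_{p\in V}
\]
lie in $\Hi\otimes l^{2}V$. By \eqref{eq entries} for the $\G$-set $V\times V$, the operator $\pi(x_{pq})$ is the entry of $\pi_{V\times V}(x)$ in row $(p,w)$ and column $(v,q)$. Hence the matrix
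\[
X=[\pi(x_{pq})]_{p,q\in V}
\]
is a corner of $\pi_{V\times V}(x)$ and defines a bounded operator on $\Hi\otimes l^{2}V$.

We first compute $X\alpha$ and $X^{*}\beta$. The $(w,q)$-entry of $\pi_{V}(x[p,v])$ is $\pi(x_{pq})$. Thus $(X\alpha)_{p}$ is the $w$-th component of
\[
\pi_{V}(x[p,v])T\xi_{v}=T\pi_{V}(x[p,v])\xi_{v}=T\big(\pi(x[p,v])\xi\otimes\delta_{p}\big).
\]
In the same way, $(X^{*}\beta)_{q}$ is the $v$-th component of
\[
\pi_{V}(x[w,q])^{*}T^{*}\eta_{w}=T^{*}\big(\pi(x[w,q])^{*}\eta\otimes\delta_{q}\big).
\]
Therefore
\begin{equation}\label{eq X}
(X\alpha)_{p}=t_{p}\,\pi(x[p,v])\xi,\qquad (X^{*}\beta)_{q}=(t^{q})^{*}\pi(x[w,q])^{*}\eta .
\end{equation}

Next, every $g$ in the support of $x_{pq}$ maps $v$ to $p$ and $q$ to $w$. So the $(w,v)$-entry of the equation $T\pi_{V}(x_{pq})=\pi_{V}(x_{pq})T$, and the $(q,p)$-entry of the same equation for $x_{pq}^{*}$, give
\begin{equation}\label{eq inter}
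t_{p}\,\pi(x_{pq})=\pi(x_{pq})\,t^{q},\qquad t_{p}^{*}\,\pi(x_{pq})=\pi(x_{pq})\,(t^{q})^{*}.
\end{equation}
For $\eps>0$ and $t\in\B(\Hi)$, put $s_{\eps}(t)=(\eps+t^{*}t)^{-1}t^{*}$. Then $\|s_{\eps}(t)\|\le\eps^{-1/2}$, so the diagonal operators
\[
R=\diag\big(s_{\eps}(t_{p})\big)_{p\in V},\qquad R'=\diag\big(s_{\eps}(t^{q})\big)_{q\in V}
\]
are bounded. By \eqref{eq inter} we have $RX=XR'$, whence
\begin{equation}\label{eq swap}
\langle RX\alpha,\beta\rangle=\langle R'\alpha,X^{*}\beta\rangle .
\end{equation}
Let $f_{\eps}(r)=r/(\eps+r)$. Then $s_{\eps}(t)t=f_{\eps}(t^{*}t)$ and $ts_{\eps}(t)=f_{\eps}(tt^{*})$. In view of \eqref{eq X}, equation \eqref{eq swap} reads
\begin{equation}\label{eq eps}
\sum_{p}\big\langle\pi(x[p,v])\xi,\ f_{\eps}(t_{p}^{*}t_{p})\,t_{p}^{*}\eta\big\rangle
=\sum_{q}\big\langle f_{\eps}(t^{q}(t^{q})^{*})\,t^{q}\xi,\ \pi(x[w,q])^{*}\eta\big\rangle .
\end{equation}

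Finally, let $\eps\to0$. For any bounded operator $t$, the operators $f_{\eps}(tt^{*})$ are contractions and $f_{\eps}(tt^{*})t\to t$. By dominated convergence,
\[
\big(f_{\eps}(t_{p}^{*}t_{p})\,t_{p}^{*}\eta\big)_{p}\to\beta,\qquad
\big(f_{\eps}(t^{q}(t^{q})^{*})\,t^{q}\xi\big)_{q}\to\alpha
\]
in the norm of $\Hi\otimes l^{2}V$. The other two vectors in \eqref{eq eps} are $\pi_{V}(x)\xi_{v}$ and $\pi_{V}(x)^{*}\eta_{w}$, by \eqref{eq entries}. Hence \eqref{eq eps} becomes \eqref{eq goal} in the limit.
\end{proof}

\subsection{Cube Complexes}

Now let $V$ be the vertex set of a CAT(0) cube complex of dimension at most $N$, where $N\ge1$, on which $\G$ acts. Let $d$ be the edge-path metric and let
\[
[v,w]=\{u\in V: d(v,u)+d(u,w)=d(v,w)\}
\]
denote the interval between two vertices. We use two standard facts; see \cite{Che}.

\begin{enumerate}
\item[(M1)] For all $v,w,z\in V$, the set $[v,w]\cap[v,z]\cap[w,z]$ consists of exactly one vertex.
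\item[(M2)] For all $u,z\in V$, the edges at $u$ which lead closer to $z$ span a cube, so there are at most $N$ of them.
\end{enumerate}
By (M2), at most $N^{k}$ vertices of $[v,z]$ lie at distance $k$ from $v$. In particular, intervals are finite.

Fix $o\in V$ and put $|g|=d(o,go)$. Let $\chi_{n}$ be the indicator function of $\{g\in\G:|g|=n\}$.

\begin{thm}[Mizuta \cite{Miz}]\label{thm Miz}
The indicator function of $\{(v,w):d(v,w)=n\}$ is a Schur multiplier on $\B(l^{2}V)$, and its norm is bounded by a polynomial in $n$.
\end{thm}

It follows that $\chi_{n}\in B_{2}(\G)$, with polynomially bounded norms. We abbreviate $m_{\chi_{n}}$ to $m_{n}$. The metric $d$ is conditionally negative definite \cite{NR}, so $g\mapsto r^{|g|}$ is positive definite for $0<r<1$. The corresponding multipliers are contractions which converge pointwise to the identity of $D$ as $r\to1$. Hence
\begin{equation}\label{eq abel}
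x=\lim_{r\to1}\sum_{n\ge0}r^{n}m_{n}(x),\qquad x\in D,
\end{equation}
where each series converges absolutely.

Call a functional on $D$ \emph{induced} if it has the form $\langle\pi_{V}(\cdot)\xi,\eta\rangle$ for some unital representation $\pi$ of $D$ and some vectors $\xi,\eta$. Taking direct sums, we see that the induced functionals form a linear space. In the next lemma we split a functional according to the position of a median. Decompositions of this kind underlie the operator-valued Haagerup inequalities for free products \cite{RX} and for cube complexes \cite{San}.

\begin{lem}\label{lem induced}
For every $\phi\in D^{*}$ and every $n\ge0$, the functional $\phi\circ m_{n}$ is induced.
\end{lem}

\begin{proof}
We argue by induction on $n$, for all $\phi$ simultaneously. Extend $\phi$ to a bounded functional on $B\otimes(l^{\infty}V\rtimes_{r}\G)\supseteq D$, and write the extension as $\langle\pi(\cdot)\xi,\eta\rangle$ for a unital representation $\pi$ on $\Hi$. For $v,u\in V$, let $e(v,u)\in l^{\infty}V$ be the indicator function of $\{z\in V:u\in[v,z]\}$, and put $P(v,u)=\pi(1\otimes e(v,u))$. By (M1) and (M2),
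\begin{equation}\label{eq P}
\sum_{u\in[v,w]}P(v,u)P(w,u)=1,\qquad \sum_{u\in F}P(v,u)\le N^{k},
\end{equation}
where $F$ is any finite set of vertices at distance $k$ from $v$. The inequality shows that
\[
\xi_{k}=\sum_{d(o,u)=k}P(o,u)\xi\otimes\delta_{u},\qquad
\eta_{k}=\sum_{d(o,u)=k}P(o,u)\eta\otimes\delta_{u}
\]
are well-defined vectors in $\Hi\otimes l^{2}V$. Restrict $\pi$ to $D$ and consider the induced functional
\[
\psi=\sum_{k=0}^{n}\langle\pi_{V}(\cdot)\xi_{k},\eta_{n-k}\rangle .
\]
For $y=b\otimes\lambda(g)$ we have $\pi(y)P(o,u)=P(go,gu)\pi(y)$, and therefore
\[
\psi(y)=\sum_{u\,:\,d(o,u)+d(u,go)=n}\big\langle P(o,u)P(go,u)\pi(y)\xi,\eta\big\rangle .
\]
If $|g|>n$, the sum is empty. If $|g|=n$, it runs over $[o,go]$ and equals $\phi(y)$ by \eqref{eq P}. Consequently
\[
\phi\circ m_{n}=\psi-\sum_{l<n}\psi\circ m_{l}.
\]
The right hand side is induced, by the inductive hypothesis applied to $\psi$. For $n=0$ the last sum is empty, which starts the induction.
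\end{proof}

\begin{thm}\label{thm local}
Let $\G$ act on a finite-dimensional CAT(0) cube complex with vertex set $V$. Let $\A$ be a Fell bundle in $B$ and let $x\in B\otimes\Cl(\G)$. If $x|_{g\G_{v}}\in\Cl(\A)$ for all $g\in\G$ and $v\in V$, then $x\in\Cl(\A)$.
\end{thm}

\begin{proof}
Let $\phi\in D^{*}$ vanish on $\Cl(\A)$. Then $\phi\circ m_{n}$ also vanishes on $\Cl(\A)$. By Lemma~\ref{lem induced}, it is a vector functional of some $\pi_{V}$. By Theorem~\ref{thm comm} and the bicommutant theorem, $\pi_{V}(x)$ lies in the weak operator closure of $\pi_{V}(\Cl(\A))$. Thus $\phi(m_{n}x)=0$ for all $n$, and \eqref{eq abel} gives $\phi(x)=0$. The Hahn--Banach theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
If $\G$ has the ITAP, so do the stabilisers, by Lemma~\ref{lem itap}(i). Conversely, suppose that every vertex stabiliser has the ITAP and let $x\in\Cu(\G)^{\G}$. By Lemma~\ref{lem itap}(ii), Theorem~\ref{thm local} applies to $\Delta(x)$ and the bundle $\mathcal L$. Hence $\Delta(x)\in\Cl(\mathcal L)=\Delta(\Cl(\G))$. As $\Delta$ is injective, $x\in\Cl(\G)$.
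\end{proof}

\section{Other Permanence Properties}\label{sec other}

Theorem~\ref{thm local} applies to all Fell bundles, which suggests the following strengthening of the ITAP.

\begin{defn}
The group $\G$ has the \emph{Fubini property} if, for every unital \cast-algebra $B$ and every Fell bundle $\A$ in $B$ over $\G$,
\[
\Cl(\A)=\{x\in B\otimes\Cl(\G): x(g)\in A_{g}\text{ for all }g\in\G\}.
\]
\end{defn}

\begin{prop}\label{prop cons}
Suppose that $\G$ has the Fubini property.
\begin{enumerate}[(i)]
\item The group $\G$ is exact.
\item We have $\Cl(\G)\otimes S=(\Cu(\G)\otimes S)^{\G}$ for every \cast-algebra $S$.
\item Let $\G$ act on a unital \cast-algebra $C$ and let $C_{0}\subseteq C$ be an invariant unital \cast-subalgebra. If all Fourier coefficients of $x\in C\rtimes_{r}\G$ lie in $C_{0}$, then $x\in C_{0}\rtimes_{r}\G$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $J$ be a proper closed ideal in a unital \cast-algebra $B$. Put $A_{e}=J+\C1$ and $A_{g}=J$ for $g\ne e$. If $x$ is in the kernel of $B\otimes\Cl(\G)\to(B/J)\otimes\Cl(\G)$, then all $x(g)$ lie in $J$. Hence $x\in\Cl(\A)=J\otimes\Cl(\G)+\C1$. Since $x(e)\in J$, we get $x\in J\otimes\Cl(\G)$.

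(ii) Let $S^{+}$ be $S$ with a new unit adjoined. Put $B=\Cu(\G)\otimes S^{+}$ and $A_{g}=\lambda(g)\otimes S^{+}$. Up to a flip of tensor factors, $\Delta\otimes\id$ embeds $B$ in $B\otimes\Cl(\G)$ and carries $\Cl(\G)\otimes S^{+}$ onto $\Cl(\A)$. The diagonals of an element $x\in(\Cu(\G)\otimes S)^{\G}$ are constant, so the $g$-th coefficient of its image lies in $A_{g}$. Hence $x\in\Cl(\G)\otimes S^{+}$. Applying the completely bounded projection $S^{+}\to S$ gives $x\in\Cl(\G)\otimes S$. The reverse inclusion is clear.

(iii) Put $B=C\rtimes_{r}\G$ and $A_{g}=C_{0}u_{g}$, where $u_{g}$ are the canonical unitaries. Now argue as in (ii), using the embedding $cu_{g}\mapsto cu_{g}\otimes\lambda(g)$ of $B$ in $B\otimes\Cl(\G)$.
\end{proof}

For groups with the AP, statement (iii) is due to Suzuki \cite[Proposition 3.4]{Suz}, who also showed that its analogue for all closed subspaces $C_{0}$ characterises the AP. The group of Section~\ref{sec example} shows that the version for subalgebras does not.

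\begin{thm}\label{thm perm}
Let $\G$ be a countable discrete group. Then $\G$ has the Fubini property in each of the following cases.
\begin{enumerate}[(i)]
\item $\G$ has the AP.
\item $\G$ is a subgroup of a group with the Fubini property.
\item $\G$ is an increasing union of subgroups with the Fubini property.
\item $\G$ acts on a finite-dimensional CAT(0) cube complex and all vertex stabilisers have the Fubini property.
\item $\G$ has a normal subgroup $\Lambda$ such that $\Lambda$ and $\G/\Lambda$ have the Fubini property.
\end{enumerate}
Moreover, if a normal subgroup $\Lambda$ has the ITAP and $\G/\Lambda$ has the Fubini property, then $\G$ has the ITAP.
\end{thm}

We need the counterpart of Lemma~\ref{lem itap}(ii).

\begin{lem}\label{lem coset}
Let $\A$ be a Fell bundle in $B$ over $\G$, and let $x\in B\otimes\Cl(\G)$ satisfy $x(g)\in A_{g}$ for all $g$. If a subgroup $\Lambda$ has the Fubini property, then $x|_{g\Lambda}\in\Cl(\A)$ for all $g\in\G$.
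\end{lem}

\begin{proof}
The spaces
\[
A'_{h}=\begin{pmatrix}A_{ghg^{-1}}&A_{gh}\\ A_{hg^{-1}}&A_{h}\end{pmatrix},\qquad h\in\Lambda,
\]
form a Fell bundle $\A'$ in $M_{2}(B)$ over $\Lambda$. The element $y=(1\otimes\lambda(g)^{*})\,x|_{g\Lambda}$ lies in $B\otimes\Cl(\Lambda)$, and $y(h)\in A_{gh}$. Thus $e_{12}\otimes y\in\Cl(\A')$. Taking the upper right corner, we find that $y$ is in the closed span of the spaces $A_{gh}\otimes\lambda(h)$. Multiply by $1\otimes\lambda(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm perm}]
Let $\A$ be a Fell bundle in $B$ over $\G$, and let $x\in D=B\otimes\Cl(\G)$ satisfy $x(g)\in A_{g}$ for all $g$.

(i) Let $\phi\in D^{*}$ vanish on $\Cl(\A)$. The functional $u\mapsto\phi(m_{u}x)$ on $B_{2}(\G)$ belongs to $Q(\G)$, as one sees by approximating $x$ in norm by finitely supported elements. It vanishes on finitely supported functions, hence on $A(\G)$, and hence at $1$. So $\phi(x)=0$.

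(ii) Extend $\A$ to the larger group by zero.

(iii) If $\G=\bigcup_{n}\G_{n}$, then $x|_{\G_{n}}\to x$ in norm. Apply Lemma~\ref{lem coset}.

(iv) Combine Lemma~\ref{lem coset} with Theorem~\ref{thm local}.

(v) For a coset $E\in\G/\Lambda$, let $A'_{E}$ be the closed span of the spaces $A_{g}\otimes\lambda(g)$ with $g\in E$. These spaces form a Fell bundle $\A'$ in $D$ over $\G/\Lambda$. By Fell's absorption principle, there is an injective $*$-homomorphism
\[
\theta\colon D\to D\otimes\Cl(\G/\Lambda),\qquad
\theta(b\otimes\lambda(g))=b\otimes\lambda(g)\otimes\lambda(g\Lambda),
\]
and $\theta(\Cl(\A))=\Cl(\A')$. The coefficient of $\theta(x)$ at $E$ is $x|_{E}$. By Lemma~\ref{lem coset} it lies in $\Cl(\A)$, and so in $A'_{E}$. Hence $\theta(x)\in\Cl(\A')$, that is, $x\in\Cl(\A)$.

For the last assertion, repeat the proof of (v) for the bundle $\mathcal L$ and an element of $\Delta(\Cu(\G)^{\G})$, with Lemma~\ref{lem itap}(ii) in place of Lemma~\ref{lem coset}.
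\end{proof}

\section{A Group without the Approximation Property}\label{sec example}

It remains to find a group covered by Theorem~\ref{thm perm} which fails the AP. We use an iterated amalgam of finite groups. The obstruction is modelled on the one found for $SL_{3}$ by Lafforgue \cite{Laf} and by Lafforgue and de la Salle \cite{LdlS}: estimates in Heisenberg groups, applied alternately in two directions, produce a Cauchy sequence of probability measures escaping to infinity.

For $n\ge0$, let $k_{n}$ be the field with $q_{n}=2^{2^{n}}$ elements. Let $X_{n}$ and $Y_{n}$ be two copies of $k_{n}^{6}$, and put $Z_{n}=X_{n}\otimes_{k_{n}}Y_{n}$. Let $H_{n}$ be the set $X_{n}\times Y_{n}\times Z_{n}$ with the group law
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+x\otimes y').
\]
The subgroups $X_{n}$ and $Y_{n}$ generate $H_{n}$, and $Z_{n}$ is central. Both $Z_{n}$ and $Y_{n+1}\times X_{n+2}$ are elementary abelian $2$-groups of order $q_{n}^{36}$. We fix an identification
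\[
Z_{n}=Y_{n+1}\times X_{n+2}.
\]

Put $C_{n}=Y_{0}\times\dots\times Y_{n}$, with $C_{-1}$ trivial, and $K_{n}=C_{n-1}\times H_{n}$. The group $C_{n+1}\times X_{n+2}$ is a subgroup of $K_{n}$, namely $C_{n-1}\times Y_{n}\times Z_{n}$. It is also a subgroup of $K_{n+2}=C_{n+1}\times H_{n+2}$. So we may form the infinite amalgams
\begin{align*}
G_{0}&=K_{0}*_{C_{1}\times X_{2}}K_{2}*_{C_{3}\times X_{4}}K_{4}*\cdots,\\
G_{1}&=K_{1}*_{C_{2}\times X_{3}}K_{3}*_{C_{4}\times X_{5}}K_{5}*\cdots.
\end{align*}
Each of them contains $C=\bigcup_{n}C_{n}$. We define
\[
\G=G_{0}*_{C}G_{1}.
\]
Every $K_{n}$ embeds in $\G$. Since $\langle X_{n},Y_{n}\rangle=H_{n}$ contains $Y_{n+1}$ and $X_{n+2}$, the group $\G$ is generated by the finite set $X_{0}\cup X_{1}\cup Y_{0}$.

For a finite subgroup $F$ of $\G$, let $p_{F}\in l^{1}\G$ be the uniform probability measure on $F$. Products in $l^{1}\G$ are convolutions.

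\begin{lem}\label{lem heis}
Let $\mu_{n}=p_{X_{n}}p_{Y_{n}}(\delta_{e}-p_{Z_{n}})$. Then $\|\mu_{n}\|_{Q}$ and $\|\mu_{n}^{*}\|_{Q}$ are at most $q_{n}^{-1/2}$.
\end{lem}

\begin{proof}
Consider an irreducible representation $\omega$ of $H_{n}$, and let $\gamma$ be its central character on $Z_{n}$. If $\gamma$ is trivial, then $\omega(\mu_{n})=0$. Otherwise $\omega(\mu_{n})=\omega(p_{X_{n}}p_{Y_{n}})$. From $\omega(x)\omega(y)=\gamma(x\otimes y)\omega(y)\omega(x)$ we obtain
\[
\omega(p_{X_{n}})\omega(y)\omega(p_{X_{n}})
=\Big(\frac1{|X_{n}|}\sum_{x\in X_{n}}\gamma(x\otimes y)\Big)\,\omega(y)\omega(p_{X_{n}}),\qquad y\in Y_{n}.
\]
The average vanishes unless $\gamma(x\otimes y)=1$ for all $x\in X_{n}$. Such elements $y$ form a proper $k_{n}$-subspace of $Y_{n}$, which has index at least $q_{n}$. Therefore
\[
\|\omega(\mu_{n})\|^{2}=\|\omega(p_{X_{n}}p_{Y_{n}}p_{X_{n}})\|\le q_{n}^{-1},
\]
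and so $\|\lambda(\mu_{n})\|\le q_{n}^{-1/2}$.

If $\mu$ is supported in a finite subgroup and $u\in B_{2}(\G)$, then
\[
\Big|\sum_{g}\mu(g)u(g)\Big|\le\|m_{u}(\lambda(\mu))\|\le\|u\|_{B_{2}}\|\lambda(\mu)\|,
\]
because the trivial representation of a finite group is contained in its regular representation. Apply this to $\mu_{n}$ and to $\mu_{n}^{*}$.
\end{proof}

\begin{prop}\label{prop notAP}
The group $\G$ does not have the AP.
\end{prop}

\begin{proof}
Consider the probability measures
\[
\alpha_{n}=p_{X_{0}}p_{X_{2}}p_{X_{4}}\cdots,\qquad
\beta_{n}=\cdots p_{X_{5}}p_{X_{3}}p_{X_{1}},\qquad
\nu_{n}=\alpha_{n}\,p_{C_{n}}\,\beta_{n},
\]
where the first two products are taken over the even and the odd indices $j\le n+1$, respectively. In the abelian group $C_{n+1}\times X_{n+2}$ we have
\[
p_{C_{n}}=p_{Y_{n}}p_{C_{n-1}},\qquad p_{X_{n+2}}p_{C_{n+1}}=p_{Y_{n}}p_{Z_{n}}p_{C_{n-1}}.
\]
If $n$ is even, then $\alpha_{n}=\alpha_{n}p_{X_{n}}$, $\alpha_{n+1}=\alpha_{n}p_{X_{n+2}}$ and $\beta_{n+1}=\beta_{n}$. Hence
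\[
\nu_{n}-\nu_{n+1}=\alpha_{n}\,\mu_{n}\,p_{C_{n-1}}\,\beta_{n}.
\]
If $n$ is odd, then $\beta_{n}=p_{X_{n}}\beta_{n}$, $\beta_{n+1}=p_{X_{n+2}}\beta_{n}$ and $\alpha_{n+1}=\alpha_{n}$. Hence
\[
\nu_{n}-\nu_{n+1}=\alpha_{n}\,p_{C_{n-1}}\,\mu_{n}^{*}\,\beta_{n}.
\]
Left and right translations are isometries of $Q(\G)$, so Lemma~\ref{lem heis} gives $\|\nu_{n}-\nu_{n+1}\|_{Q}\le q_{n}^{-1/2}$. Thus $\nu_{n}$ converges to some $\nu\in Q(\G)$, and $\langle\nu,1\rangle=1$.

On the other hand, $\|\nu_{n}\|_{\infty}\le|C_{n}|^{-1}\to0$. Since $A(\G)\subseteq c_{0}(\G)$, it follows that $\langle\nu,u\rangle=0$ for all $u\in A(\G)$. So $\nu$ separates $1$ from $A(\G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm example}]
The groups $G_{0}$ and $G_{1}$ act on trees with finite vertex stabilisers. The group $\G$ acts on a tree with vertex stabilisers conjugate to $G_{0}$ or $G_{1}$. By Theorem~\ref{thm perm}(i) and (iv), $\G$ has the Fubini property. By Proposition~\ref{prop cons}, it is exact and satisfies the stated equality for every \cast-algebra $S$. It is finitely generated, and it fails the AP by Proposition~\ref{prop notAP}.
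\end{proof}

\begin{rem}
By Theorem~\ref{thm known}, there is an operator space $S\subseteq\K(H)$ for which $\Cu(\G)^{\G}\otimes S\ne(\Cu(\G)\otimes S)^{\G}$ for this group. Theorem~\ref{thm example} shows that no \cast-algebra can serve as such an $S$.
\end{rem}

\end{document}
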